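\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lam}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\lap}{\lessapprox}
\newcommand{\Lip}{\mathbf{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
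\numberwithin{equation}{section}

\begin{document}

\title[Generic uniqueness for the Navier-Stokes equations]
{On the generic uniqueness of weak solutions for the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for generic data in the energy space, a Leray-Hopf solution of the periodic 3D Navier-Stokes equations is unique once it has Onsager's regularity, up to a logarithm. With no assumption on the solutions, we show that uniqueness holds for a dense set of forces in $L^q(0,T;H^{-1})$ for every $q<2$; the classical range is $q<\frac43$. The proofs use Fourier localization and one step of convex integration.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the forced Navier-Stokes equations on $\T^3=(\R/2\pi\Z)^3$,
\begin{equation}\label{NS}
\left\{\begin{array}{l}
u_t-\Delta u+u\cdot\na u+\na p=f,\\
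\dv u=0,\\
u(0)=u_0.
\end{array}\right.
\end{equation}
Let $H$ be the space of divergence free $L^2$ fields of mean zero, let $V=H\cap H^1$ with the norm $\|\na u\|_2$, and let $V'$ be its dual. Fix $T>0$. By the theory of Leray \cite{Le} and Hopf \cite{Ho}, all data
$$(u_0,f)\in\cD:=H\times L^2(0,T;V')$$
give rise to a Leray-Hopf solution in $\cL_T:=L^\infty(0,T;H)\cap L^2(0,T;V)$, in the following sense.

\begin{definition}
A field $u\in\cL_T\cap C_w([0,T];H)$ with $u(0)=u_0$ is a weak solution of \eqref{NS} if, for $0\le s\le t\le T$ and all smooth $\psi$ with values in $H$,
$$\langle u,\psi\rangle\Big|_s^t=\int_s^t\big(\langle u,\psi_t+\Delta\psi\rangle+\langle u\otimes u,\na\psi\rangle+\langle f,\psi\rangle\big)dt'.$$
It is a Leray-Hopf solution if moreover, for all $t\in[0,T]$,
$$\|u(t)\|_2^2+2\int_0^t\|\na u\|_2^2\,dt'\le\|u_0\|_2^2+2\int_0^t\langle f,u\rangle\,dt'.$$
It is a strong solution if $u\in C([0,T];V)\cap L^2(0,T;H^2)$. We write $\cS$ for the set of data which have a strong solution, and $\overline\cS$ for its closure in $\cD$.
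\end{definition}

A Leray-Hopf solution is the only one with its data if it belongs to a Prodi-Serrin class \cite{Pr,Se}. For $f=0$ in $\R^3$ this criterion was refined in \cite{KT,GP,Ge}, and Chen, Miao and Zhang \cite{CMZ} reached the classes
$$L^q(0,T;B^s_{p,\infty}),\qquad \tfrac2q+\tfrac3p=1+s,\quad \tfrac3{1+s}<p\le\infty,\quad 0<s\le1,\quad(p,s)\ne(\infty,1).$$
One of them is $L^3(0,T;B^{2/3}_{3,\infty})$. For later results see \cite{Ma,Ch,Ba}. These criteria are scale invariant, and it is now known that uniqueness fails just beyond that threshold. This was shown by Albritton, Bru\'e and Colombo \cite{ABC} with a force, and by Hou, Wang and Yang \cite{HWY} and Hou, Qin, Song and Zhang \cite{HQSZ} without one. Blowup with a smooth force has also been reported, see \cite{LR} and the references there.

It remains to ask whether uniqueness holds for \emph{most} data. The classical result is due to Fursikov \cite{Fu}, see also \cite{Te,SW}: for $u_0\in V$, the forces for which \eqref{NS} has a strong solution are dense in
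$$L^q(0,T;V'),\qquad 1\le q<\tfrac43.$$
We know of no improvement of this range. Density for $q=2$ would imply that Leray-Hopf solutions are unique for a residual set of data in $\cD$.

We prove two theorems on this question. To state the first, put
$$\Lip_M=\{h\in H:\|\na h\|_\infty\le M\},\qquad d_M(u)=\inf_{h\in\Lip_M}\|u-h\|_2,$$
and consider the condition
\begin{equation}\label{O}
\liminf_{M\to\infty}\,M(\log M)^\kappa\int_0^Td_M(u(t))^2\,dt=0.
\end{equation}
Here and below $\kappa$ is an absolute constant, fixed in Section 3.

\begin{theorem}\label{thm1}
(a) If some Leray-Hopf solution with data $(u_0,f)\in\cD$ satisfies \eqref{O}, then $(u_0,f)\in\overline\cS$.

(b) There is a set $\cZ\subset\overline\cS$, meagre in $\overline\cS$ and hence in $\cD$, such that all data in $\overline\cS\setminus\cZ$ have exactly one Leray-Hopf solution $u$. It satisfies \eqref{O} and the energy equality. Any Leray-Hopf solutions whose data converge in $\cD$ to those of $u$ converge to $u$ in $\cL_T$.

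In particular, for data outside the meagre set $\cZ$, a Leray-Hopf solution satisfying \eqref{O} is the only Leray-Hopf solution.
\end{theorem}

\begin{remark}
Condition \eqref{O} is supercritical. By Lemma \ref{besov} it holds if
$$u\in L^3(0,T;B^s_{3,\infty})\quad\text{for some }s>\tfrac13.$$
So the exponent $\frac23$ of \cite{CMZ} is replaced by Onsager's exponent $\frac13$, the threshold in the known criteria for the energy equality \cite{CET,CCFS}. Plain mollification proves (a) for $u\in L^4(0,T;L^4)$, which covers $s>\frac12$; approximations of that kind also occur in the theory of large deviations \cite{GHW}. Every $u\in\cL_T$ has $s=\frac16$ and $\int_0^Td_M(u)^2dt\lesssim M^{-4/5}$. The nonunique solutions of \cite{HWY,HQSZ} in $\R^3$ have $s=\frac25$ by interpolation, so an exceptional set is to be expected.
\end{remark}

\begin{remark}
Membership in a fixed Besov space need not be a generic property. This is the reason for the lower limit in \eqref{O}: outside $\cZ$, that condition is necessary and sufficient for the data to be in $\overline\cS$. Theorem \ref{thm1} also gives an alternative. Either Leray-Hopf solutions are unique for a residual set of data in $\cD$, or there is a nonempty open set of data for which \emph{no} Leray-Hopf solution belongs to $L^3(0,T;B^s_{3,\infty})$ for any $s>\frac13$.
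\end{remark}

The second theorem assumes nothing about the solutions.

\begin{theorem}\label{thm2}
Let $u_0\in V$, $f\in L^2(0,T;V')$ and $\varepsilon>0$. There is a smooth force $\tilde f$ with
$$\int_0^T\frac{\|\tilde f-f\|_{V'}^2}{\log^\kappa(e+\|\tilde f-f\|_{V'})}\,dt<\varepsilon$$
such that the data $(u_0,\tilde f)$ have a strong solution on $[0,T]$, and hence only one Leray-Hopf solution. The forces with this property are dense in $L^q(0,T;V')$ for every $1\le q<2$.
\end{theorem}

\begin{remark}
Theorem \ref{thm2} takes Fursikov's result to within a logarithm of the energy norm. We are not able to remove the logarithm. Thus we do not prove that $\overline\cS=\cD$, and unconditional generic uniqueness in $\cD$ remains open.
\end{remark}

\begin{remark}
Both theorems rest on Proposition \ref{join}, which steers one Lipschitz solution to another. In units where the viscosity and the velocity gradient equal one, an eddy of size $r\gg1$ has energy $r^5$. A force which removes it directly in unit time has $\int\|f\|_{V'}^2dt\sim r^7$. We let the force create waves of unit wavelength instead, and remove the eddy by their Reynolds stress, at a cost $r^5$ up to logarithms. This requires the flow to be smooth at scale $r$ near the eddy. So we first erase the smaller scales there, one octave at a time, and restore them afterwards.

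The waves are the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. The gluing of exact solutions is due to Isett \cite{Is}, see also \cite{BDSV}. Trading a force for a Reynolds stress is a familiar device in control theory \cite{AS}. The projection scheme in Section 3.3 is in the spirit of Moreau \cite{Mo}, and the category argument for Theorem \ref{thm1}(b) is standard.
\end{remark}

\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the $L^p$ norm, $\PP$ for the orthogonal projection onto $H$, and $\cM$ for the Hardy-Littlewood maximal operator. Matrices carry the Euclidean norm. By $X\lesssim Y$ we mean $X\le CY$ with $C$ independent of the large parameters $M$ and $\Lam$. Smooth forces take values in $H$ and are defined up to time $T+1$.

\section{Preliminaries}

We work on the tori $\T_\Lam=(\R/2\pi\Lam\Z)^3$, with $\Lam$ a positive integer, and keep the notation $H,V,\Lip_M,d_M$ there. For $y\in H$ let
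$$\|y\|_*=\sup\{\langle y,h\rangle:h\in\Lip_1\},\qquad\text{so that}\quad\|y\|_2^2\le\|\na y\|_\infty\|y\|_*.$$
Take a smooth radial $\chi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We index the Littlewood-Paley blocks by the dyadic length $r\in2^\Z$:
$$\Delta_r=\chi(rD)-\chi(2rD),\quad\tilde\Delta_r=\Delta_{r/2}+\Delta_r+\Delta_{2r},\quad\Gamma_r=\Delta_r\curl(-\Delta)^{-1}.$$
Then $\Delta_r=0$ for $r\ge r_*$, where $r_*$ is the dyadic number in $[2\Lam,4\Lam)$. For $y\in H$ we have $y=\sum_r\curl\Gamma_ry$, and $\|y\|_{B^s_{p,\infty}}=\sup_rr^{-s}\|\Delta_ry\|_p$. Bernstein's inequalities and duality give
\begin{equation}\label{LP}
\begin{aligned}
&\|\na^n\Gamma_ry\|_\infty\lesssim r^{2-n}\|\na y\|_\infty,&&\|\Gamma_ry\|_1\lesssim\|y\|_*,\\
&\|\na\curl\tilde\Delta_rZ\|_\infty\lesssim r^{-2}\|Z\|_\infty,&&\|\curl\tilde\Delta_rZ\|_*\lesssim\|Z\|_1.
\end{aligned}
\end{equation}

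\begin{lemma}\label{besov}
On $\T^3$, if $u\in\cL_T\cap L^3(0,T;B^s_{3,\infty})$ with $s>\frac13$, then \eqref{O} holds. In particular it holds for strong solutions.
\end{lemma}

\begin{proof}
Let $Z_r=\Gamma_ru(t)$ and $\mu=cM/\log M$ with $c$ small. By \eqref{LP},
$$h=\sum_{r\ge1/M}\curl\tilde\Delta_r\big(Z_r1_{\{|Z_r|\le\mu r^2\}}\big)\in\Lip_M.$$
Since $\|Z_r\|_\infty\lesssim r^{-1/2}\|u\|_2$, nothing is truncated when $r>M^{-1/3}$ and $M$ is large. By almost orthogonality,
$$\|u-h\|_2^2\lesssim\frac{\|\na u\|_2^2}{M^2}+\sum_{r\le M^{-1/3}}\frac{\|Z_r\|_3^3}{\mu r^4}\lesssim\frac{\|\na u\|_2^2}{M^2}+\frac{\log M}{M^{s+2/3}}\|u\|^3_{B^s_{3,\infty}}.$$
Now integrate in time.
\end{proof}

Let $\Pi$ be the metric projection of $H$ onto the closed convex set $\Lip_1$. Its variational inequality says that $\langle y-\Pi y,\Pi y\rangle=\|y-\Pi y\|_*$. Expanding $\|y-h\|_2^2$ for $h=0$ and for $h\in\Lip_{1/2}$, we get
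\begin{equation}\label{proj}
2\|y-\Pi y\|_*\le\|y\|_2^2-\|\Pi y\|_2^2,\qquad\|y-\Pi y\|_2^2+\|y-\Pi y\|_*\le d_{1/2}(y)^2.
\end{equation}

The scaling
\begin{equation}\label{scale}
u\mapsto\Lam^{-1}u(\Lam^{-2}t,\Lam^{-1}x),\qquad f\mapsto\Lam^{-3}f(\Lam^{-2}t,\Lam^{-1}x)
\end{equation}
carries \eqref{NS} from $\T^3$ to $\T_\Lam$. It divides $\na u$ by $\Lam^2$, and it multiplies $\|u\|_2^2$, $\int\|\na u\|_2^2dt$ and $\int\|f\|_{V'}^2dt$ by $\Lam$.

From now on $\Lam$ is large and $L=\log\Lam$. We write $X\lap Y$ if $X\le L^CY$ for all large $\Lam$, with an absolute exponent $C$. A function on $\T_\Lam$, depending on $\Lam$, is \emph{tame} if for every $k$ its spatial $C^k$ norm is at most $\Lam^{C_k}$, uniformly in time and in any other parameter. We always assume that
\begin{equation}\label{force}
\text{the force $f$ is smooth and tame, and }\|f\|_\infty+\|\na f\|_\infty\le1,
\end{equation}
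when we solve the equations on $\T_\Lam$. The rescaling of a fixed smooth force has this property. Let $J=\exp(\Lam^{-24}\Delta)$. For $h\in\Lip_1$, the field $Jh$ is tame and lies in $\Lip_1$, and
\begin{equation}\label{moll}
\|h-Jh\|_\infty\lesssim\Lam^{-12},\qquad\|h-Jh\|_*\le\Lam^{-7}.
\end{equation}

Below, $\cT$ denotes any Fourier multiplier whose symbol is smooth away from the origin and homogeneous of degree zero.

\begin{lemma}\label{CZ}
If $\|\na F\|_\infty$ is bounded by a fixed power of $\Lam$, and $v$ is any Lipschitz field, then
$$|\cT F|\lesssim L\,\cM F+\Lam^{-20},\qquad|[\cT,v\cdot\na]F|\lesssim\|\na v\|_\infty\big(L\,\cM F+\Lam^{-20}\big).$$
\end{lemma}

\begin{proof}
We have $\cT F=cF+\mathrm{p.v.}\,K*F$. Here $|\na^nK(x)|\lesssim|x|^{-3-n}$, and near $0$ the kernel differs by $O(\Lam^{-3})$ from one with zero spherical means. Choose a power $\epsilon=\Lam^{-C}$ with $\epsilon\|\na F\|_\infty\le\Lam^{-20}$. The region $|x-y|<\epsilon$ contributes $O(|F(x)|+\Lam^{-20})$. Each of the remaining $O(L)$ dyadic shells contributes $O(\cM F(x))$. The commutator equals $\int K(x-y)(v(y)-v(x))\cdot\na F(y)\,dy$. It is treated in the same way, after an integration by parts in the region $|x-y|>\epsilon$.
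\end{proof}

We use the symmetric antidivergence $\cR e=\na\Delta^{-1}\PP e+(\na\Delta^{-1}\PP e)^T$. For $e\in H$ we have $\dv\cR e=e$ and $\|\cR e\|_2=\sqrt2\,\|e\|_{V'}$. Integrating $\int|e|^2e\cdot\dv\cR e$ by parts gives
\begin{equation}\label{L4}
\|e\|_4^2\lesssim\|\na e\|_\infty\|e\|_{V'}.
\end{equation}

\begin{lemma}\label{anti}
Let $v,v',e\in H$ be tame, and let $\Sigma=\cR e$. Then
\begin{equation}\label{comm}
|\cR(v\cdot\na e+e\cdot\na v')-v\cdot\na\Sigma|\lesssim\big(\|\na v\|_\infty+\|\na v'\|_\infty+1\big)\big(L^2\cM\cM\Sigma+\Lam^{-19}\big).
\end{equation}
Suppose also that $v,v'\in\Lip_{L^2}$ and $e_t-\nu\Delta e+\PP(v\cdot\na e+e\cdot\na v')=F$ with $\nu\ge0$. Then for $0\le t\le L^{-6}$,
\begin{equation}\label{Vdual}
\|e(t)\|_{V'}\le2\|e(0)\|_{V'}+2\int_0^t\|F\|_{V'}dt'+\Lam^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
We can also write $e=\dv\Omega$, where $\Omega=\na\Delta^{-1}e-(\na\Delta^{-1}e)^T$ is antisymmetric and of the form $\cT\Sigma$. Hence
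$$v\cdot\na e_i+e\cdot\na v_i'=\p_j\big(v\cdot\na\Sigma_{ij}-\Sigma_{ik}\p_kv_j+\Omega_{kj}\p_kv'_i\big).$$
The operator $\cR\dv$ is of the form $\cT$ and fixes $\Sigma$. So \eqref{comm} follows from Lemma \ref{CZ}. For \eqref{Vdual}, apply $\cR$ to the equation, take the $L^2$ product with $\Sigma$, and use \eqref{comm} and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{local}
Let $h\in\Lip_K$ be tame, with $1\le K\le L^4$. The Navier-Stokes equations with a force as in \eqref{force}, and the unforced Euler equations, have a smooth tame solution $v$ on $[0,L^{-6}]$ with $v(0)=h$ and $\|\na v\|_\infty\le\frac32K$. In the Euler case, a bound $|\na^2h|+|\na^3h|\lap1$ is inherited by $v$.
\end{lemma}

\begin{proof}
Let $\nu\in\{0,1\}$ be the viscosity. The classical local solution satisfies
\begin{equation}\label{Hk}
\tfrac d{dt}\|\na^kv\|_2^2+2\nu\|\na^{k+1}v\|_2^2\le C_k\|\na v\|_\infty\|\na^kv\|_2^2+2\|\na^kf\|_2\|\na^kv\|_2.
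\end{equation}
So within $[0,L^{-6}]$ it exists and is tame as long as $\|\na v\|_\infty\le2K$. We have $\na^2p=\cT(\p_iv_j\p_jv_i)$. For $y_k=\|\na^kv\|_\infty$, the maximum principle and Lemma \ref{CZ} give $y_1'\lesssim Ly_1^2+1$. Therefore $y_1\le\frac32K$, and the solution extends to the whole interval. In the Euler case we get in the same way $y_2'\lesssim Ly_1y_2+1$ and $y_3'\lesssim L(y_1y_3+y_2^2)+1$.
\end{proof}

Finally we recall the Mikado flows \cite{DS}. Let $k$ run over the six vectors $e_i\pm e_j$, $i<j$. Every symmetric matrix has the form
$$S=\sum_k\gamma_k(S)\,k\otimes k,\qquad\text{with $\gamma_k$ linear and }\gamma_k(I)=\tfrac14.$$
There are $\phi_k\in C^\infty(\T^3)$ with pairwise disjoint supports such that $k\cdot\na\phi_k=0$, and such that $\phi_k$ and $\psi_k:=\phi_k^2-1$ have mean zero. They are supported in thin tubes around disjoint closed geodesics. We put $\Omega_k=\curl(-\Delta)^{-1}(\phi_kk)$, so that $\curl\Omega_k=\phi_kk$, and regard all these as functions on $\T_\Lam$.

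\section{Proofs of Theorems}

We write
$$B(a,b)=\tfrac12\PP\dv(a\otimes b+b\otimes a),\quad\cE(u)=u_t+B(u,u),\quad\cN(u)=\cE(u)-\Delta u.$$
Thus a smooth $u$ with values in $H$ solves the Navier-Stokes equations with the force $\cN(u)$. Note that $\|B(a,b)\|_{V'}\le\|a\|_\infty\|b\|_2$.

\subsection{Joining two solutions}

\begin{proposition}\label{join}
There are absolute constants $N\ge7$ and $\kappa_0$ such that the following holds for large $\Lam$, with $\tau=L^{-N}$. Let $f$ satisfy \eqref{force}, and let $v_0,v_1$ be smooth tame solutions of $\cN(v_i)=f$ on $[0,\tau]\times\T_\Lam$ with values in $\Lip_{L^2}$. Then there is a smooth $u$ with values in $H$, equal to $v_0$ near $t=0$ and to $v_1$ near $t=\tau$, such that
$$\int_0^\tau\|\cN(u)-f\|_{V'}^2\,dt\le L^{\kappa_0}m,\qquad m:=\|v_1(0)-v_0(0)\|_*+\Lam^{-6}.$$
\end{proposition}

\begin{proof}
Let $g=v_1-v_0$. Since $\|g(0)\|_2^2\le2L^2m$, the energy estimate gives
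\begin{equation}\label{g}
\sup_t\|g\|_2^2+\int_0^\tau\|\na g\|_2^2\,dt\lap m.
\end{equation}
We shall use Gronwall's inequality several times. Each time the growth rate is at most $L^C$ with $C$ independent of $N$, and we take $N$ larger than all these exponents.

\medskip\noindent{\bf Step 1.} A chain of initial data.\smallskip

For dyadic $1\le r<r_*$ let
$$k_r(x)=\Big(r^2+\Lam^2\sum_{i=1}^3\sin^2\frac{x_i}{2\Lam}\Big)^{-3/2}.$$
This function is comparable to $(r+|x|)^{-3}$, and
$$\|k_r\|_1\lesssim L,\qquad|\na^2k_r|\lesssim r^{-2}k_r,\qquad\cM k_r\lesssim Lk_r.$$
For the last bound, note that $k_r$ is comparable to $k_r(x)$ on balls about $x$ of radius at most $\frac12(r+|x|)$, and use $\|k_r\|_1\lesssim L$ on larger balls. Define
$$\rho=\Lam^{-9}+L^{-5}\sum_{1\le r<r_*}k_r*|\Gamma_rg(0)|.$$
The kernel of $\tilde\Delta_r$ is $O(k_r)$. So by \eqref{LP},
$$\sum_{r\ge1}|\Gamma_rg(0)|\lap\rho,\quad\int\rho\lesssim m,\quad\rho\le\Lam^2,\quad|\na^2\rho|\le1,\quad\cM\rho\lesssim L\rho.$$
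As $\rho\ge0$, the bound on its Hessian gives $|\na\rho|^2\le2\rho$. Hence $\sqrt\rho$ is $1$-Lipschitz. For dyadic $1\le\lambda\le r_*$ put $\si_\lambda=\lambda^2\rho/(\lambda^2+\rho)$. This is a concave increasing function of $\rho$, comparable to $\min(\rho,\lambda^2)$. By the chain rule and Jensen's inequality, each $\si=\si_\lambda$ satisfies
\begin{equation}\label{weight}
\si\ge\Lam^{-10},\quad\int\si\lesssim m,\quad|\na\sqrt\si|\lesssim1,\quad\cM\si\lesssim L\si,
\end{equation}
and also $|\na^2\si|\lesssim1$.

Let $\zeta_r$ be the mollification, with radius $r$, of the indicator function of $\{\sqrt\rho\ge2r\}$. It equals $1$ where $\sqrt\rho\ge3r$, it vanishes where $\sqrt\rho\le r$, and $|\na^n\zeta_r|\lesssim r^{-n}$. For $i=0,1$ set
$$h_i^\lambda=\curl\Big(\sum_{r\ge1}\Gamma_rv_i(0)-\sum_{1\le r<\lambda}\zeta_r\Gamma_rv_i(0)\Big).$$
In particular $h_i^1=\chi(D)v_i(0)$. Consider the chain of tame fields
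$$h_0^1,\ h_0^2,\ h_0^4,\ \dots,\ h_0^{r_*},\ h_1^{r_*},\ \dots,\ h_1^2,\ h_1^1.$$
It has $O(L)$ links. To the link between $h_i^\lambda$ and $h_i^{2\lambda}$ we attach the weight $\si_\lambda$, and to the middle link the weight $\si_{r_*}$. We claim that each link $(a,b)$, with its weight $\si$, satisfies
\begin{gather}
b-a=\curl Z,\qquad|Z|\lap\si,\qquad\|b-a\|_{H^1}^2\lap m,\label{link1}\\
|\na h|\lesssim L^3,\qquad(1+\sqrt\si)|\na^2h|+|\na^3h|\lap1\qquad(h=a,b).\label{link2}
\end{gather}
Near a point $x$, the field $h_i^\lambda$ contains only blocks with $r\gtrsim1+\sqrt{\si_\lambda(x)}$. So \eqref{link2} follows from \eqref{LP}. For a link other than the middle one, $Z=\pm\zeta_\lambda\Gamma_\lambda v_i(0)$. Thus $|\na^nZ|\lap\lambda^{2-n}1_{\{\rho\ge\lambda^2\}}$, which gives \eqref{link1}. For the middle link, $Z=\sum_{r\ge1}(1-\zeta_r)\Gamma_rg(0)$, so $|Z|\lap\rho\le2\si_{r_*}$. Its $H^1$ bound follows from the others and from \eqref{g}, because all the differences add up to $\chi(D)g(0)$.

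\medskip\noindent{\bf Step 2.} Weighted estimates for the Euler flow of a link.\smallskip

Let $U,U'$ be the unforced Euler solutions on $[0,\tau]$ with data $a,b$, given by Lemma \ref{local}. Put
$$e=U'-U,\qquad\Sigma=\cR e,\qquad D_t=\p_t+U\cdot\na.$$
Extend $\si$ to positive times by $D_t\si=0$. The flow of $U$ preserves volume and is $2$-bi-Lipschitz, and the second derivatives of its inverse are $\lap1$. Hence \eqref{weight} persists, and $|\na^2\si|\lap\ell$, where $\ell:=1+\sqrt\si$. We claim that
\begin{gather}
|\Sigma|+|D_t\Sigma|\lap\si,\qquad|\na\Sigma|+|e|+|D_te|\lap\sqrt\si,\qquad|\na^2\Sigma|\lap1,\label{w1}\\
\ell\,|\na^2U|+\ell\,|\na^2U'|\lap1,\qquad\|e\|_{H^1}^2\lap m.\label{w2}
\end{gather}

At $t=0$ we have $\Sigma=\cT Z$, so $|\Sigma|\lap\si$ by Lemma \ref{CZ} and \eqref{weight}. Since $e_t+\PP(U\cdot\na e+e\cdot\na U')=0$, estimate \eqref{comm} gives
$$|D_t\Sigma|\lap\big(1+\|\Sigma/\si\|_\infty\big)\si.$$
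Gronwall's inequality along trajectories proves the first bound in \eqref{w1}. The last one follows from $\na^2\Sigma=\cT\na e$. On the ball about $x$ of radius $\sqrt{\si(x)}$ we have $\si\lesssim\si(x)$. Interpolating there between $\Sigma$ and $\na^2\Sigma$, we get $|\na\Sigma|\lap\sqrt\si$, and so the bound on $e=\dv\Sigma$. Next,
$$D_te=-e\cdot\na U'+\na\Delta^{-1}\dv\big(e\cdot\na(U+U')\big).$$
This is $\lap\sqrt\si$ by Lemma \ref{CZ}, because $\cM\sqrt\si\le\sqrt{\cM\si}$.

The pressure of $U$ satisfies $\na^2p=\cT G$ with $G=\p_iU_j\p_jU_i$. Write $\ell\,\cT\p_iG=\cT(\ell\,\p_iG)-[\cT,\ell\,\p_i]G$. Since $\ell$ is Lipschitz, Lemma \ref{CZ} yields
$$\ell\,|D_t\na^2U|\lap1+\|\ell\,\na^2U\|_\infty.$$
As $D_t\ell=0$, Gronwall's inequality and \eqref{link2} give $\ell|\na^2U|\lap1$. The same argument applies to $U'$, because $|(\p_t+U'\cdot\na)\ell|=|e\cdot\na\ell|\lap\ell$. Finally, the $H^1$ energy estimate gives $\frac d{dt}\|e\|_{H^1}\lap\|e\|_{H^1}$. This completes \eqref{w2}.

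\medskip\noindent{\bf Step 3.} Crossing a link.\smallskip

Divide $[0,\tau]$ into equal intervals, one for each link. On the interval of a given link take smooth functions $\alpha(t),\eta(t)\in[0,1]$ whose first two derivatives are $\lap1$. We require that $\alpha$ passes from $0$ to $1$ within the middle third, and that $\eta$ equals $1$ on the middle third and vanishes near the ends. Put $\bar U=U+\alpha e$ and $\bar D=\p_t+\bar U\cdot\na$. Then
$$\cE(\bar U)=\PP\dv R,\qquad R=\alpha'\Sigma-\alpha(1-\alpha)\,e\otimes e.$$
Since $\bar D=D_t+\alpha e\cdot\na$, Step 2 gives
\begin{equation}\label{R}
|R|+|\bar DR|+|\bar D\si|\lap\si,\qquad|\na R|\lap\sqrt\si,\qquad|\na^2R|\lap\ell.
\end{equation}
Let $\Phi$ solve $\bar D\Phi=0$, with $\Phi=x$ at the start of the interval. Differentiating this equation and using \eqref{w2} and $|\bar D\ell|\lap\ell$, we find
\begin{equation}\label{Phi}
\det\na\Phi=1,\qquad|\na\Phi-I|\le L^{-1},\qquad\ell\,|\na^2\Phi|+|\na^3\Phi|\lap1.
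\end{equation}
Let $\theta$ be a smooth cutoff equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $K\ge1$ be a power of $L$ such that $|R|\le L^{-1}K\si$. Define $\xi_k=(\na\Phi)^{-1}k$ and
$$a_k=\eta\,\theta(\si)\sqrt{K\si}\;\gamma_k\Big(\na\Phi\Big(I-\frac R{K\si}\Big)\na\Phi^T\Big)^{1/2}.$$
The argument of $\gamma_k$ is $I+O(L^{-1})$, so $a_k$ is smooth, and
\begin{equation}\label{alg}
\sum_ka_k^2\,\xi_k\otimes\xi_k=\eta^2\theta(\si)^2(K\si I-R).
\end{equation}
The amplitudes are supported in $\{\si\ge1\}$, where $\ell$ is comparable to $\sqrt\si$. So \eqref{R} and \eqref{Phi} imply
\begin{equation}\label{amp}
|a_k|+|\bar Da_k|+|\na^2a_k|\lap\sqrt\si,\qquad|\na a_k|\lap1_{\{\si\ge1\}}.
\end{equation}
The wave is $w=\curl\Psi$, where $\Psi=\sum_ka_k\na\Phi^T\Omega_k(\Phi)$. As $\Phi$ preserves volume, $w=w_p+w_c$ with
$$w_p=\sum_ka_k\phi_k(\Phi)\xi_k,\qquad w_c=\sum_k\na a_k\times\na\Phi^T\Omega_k(\Phi).$$
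By \eqref{amp}, $|w|+|\na w|\lap\sqrt\si$. We now show that
$$\cE(\bar U+w)=\PP(\bar Dw+w\cdot\na\bar U)+\PP\dv(w\otimes w+R)$$
has the form $\PP\dv S$ with $|S|\lap\sqrt\si$. The matrix $S$ need not be symmetric.

For the linear part,
$$(\bar Dw+w\cdot\na\bar U)_i=(\curl\bar D\Psi)_i-\p_l(\epsilon_{ijn}\p_j\bar U_l\Psi_n)+\dv(\Psi\times\na\bar U_i),$$
and $|\Psi|+|\bar D\Psi|\lap\sqrt\si$ because $\bar D\Phi=0$. Next, $|w\otimes w-w_p\otimes w_p|\lap\sqrt\si$ by \eqref{amp}. The supports of the $\phi_k$ are disjoint, and $\eta=1$ where $R\ne0$. So \eqref{alg} gives
$$w_p\otimes w_p+R=\eta^2\theta(\si)^2K\si I+(1-\theta(\si)^2)R+\sum_k\psi_k(\Phi)\,a_k^2\,\xi_k\otimes\xi_k.$$
The first term is annihilated by $\PP\dv$. The second is supported in $\{\si\le2\}$, so it is $\lap\sqrt\si$.

For the third, put $Y_k=(\na\Phi)^{-1}(\na\Delta^{-1}\psi_k)(\Phi)$. The bounded fields $\xi_k$ and $Y_k$ are the pullbacks under $\Phi$ of the commuting fields $k$ and $\na\Delta^{-1}\psi_k$. Hence they commute, and
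$$\dv\xi_k=0,\qquad\dv Y_k=\psi_k(\Phi),\qquad\xi_k\cdot\na\big(\psi_k(\Phi)\big)=0.$$
It follows that for every scalar $F$,
$$\dv\big(\psi_k(\Phi)F\xi_k\big)=\psi_k(\Phi)\,\xi_k\cdot\na F=\dv\big((\xi_k\cdot\na F)Y_k-(Y_k\cdot\na F)\xi_k\big).$$
We apply this to the components $F$ of $a_k^2\xi_k$. By \eqref{Phi} and \eqref{amp},
$$|\na F|\lesssim|a_k||\na a_k|+a_k^2|\na^2\Phi|\lap\sqrt\si.$$
This is where the weighted bound on $\na^2\Phi$, and so the chain of Step 1, is needed. We have proved the bound on $S$, and therefore $\|\cE(\bar U+w)\|_{V'}^2\lap\int\si\lesssim m$.

The field $\bar U+w$ equals $U$ near the start of its interval and $U'$ near the end. Let $U_0,U_1$ be the Euler solutions with data $h_0^1,h_1^1$. Putting the links together, we obtain a smooth field $U_0+E$ on $[0,\tau]$. Here $E=0$ near $t=0$, $E=E_1:=U_1-U_0$ near $t=\tau$, and
\begin{equation}\label{E}
\|\cE(U_0+E)\|_{V'}^2+\|E\|_{H^1}^2+\|E_1\|_{H^1}^2\lap m\qquad\text{on }[0,\tau].
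\end{equation}

\medskip\noindent{\bf Step 4.} Return to the Navier-Stokes equations.\smallskip

The differences $z_i=v_i-U_i$ satisfy $\|z_i(0)\|_\infty\lesssim L^2$ and
$$(\p_t+v_i\cdot\na-\Delta)z_i=-z_i\cdot\na U_i+\na\Delta^{-1}\dv\big(z_i\cdot\na(v_i+U_i)\big)+\Delta U_i+f.$$
The maximum principle and Lemma \ref{CZ} give $\|z_i\|_\infty\lap1$. Put
$$z=z_1-z_0=g-E_1,\qquad F=z_t+2B(v_0,z).$$
Expanding the identity $\cE(v_0+E_1+z)-\cE(v_0)=\Delta g$, we get
$$F=\Delta g-2B(z_0,E_1)-2B(z,E_1)-B(z,z).$$
Also $\|z(0)\|_{V'}=\|(1-\chi(D))g(0)\|_{V'}\lesssim\|g(0)\|_2$. By \eqref{g}, \eqref{E} and \eqref{Vdual} with $\nu=0$, it follows that
\begin{equation}\label{z}
\sup_t\big(\|z\|_{V'}^2+\|z\|_2^2\big)+\int_0^\tau\big(\|F\|_{V'}^2+\|\na z\|_2^2\big)dt\lap m.
\end{equation}
Let $\beta(t)\in[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\tau$, with $|\beta'|\le2/\tau$. The field $u=v_0+E+\beta z$ has the required values near both ends, and
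\begin{align*}
\cN(u)-f={}&\cE(U_0+E)+2B(z_0+\beta z,E)+\beta^2B(z,z)\\
&+\beta'z+\beta F-\Delta(E+\beta z).
\end{align*}
By \eqref{E} and \eqref{z}, the squared norm of each term in $L^2(0,\tau;V')$ is $\lap m$.
\end{proof}

From now on $\tau=L^{-N}$, $A=L^{\kappa_0+1}$ and $\kappa=\kappa_0+N+2$.

\subsection{The proof of Theorem \ref{thm1}}

A force in $L^2(0,T;V')$ is a limit of smooth forces with no rate. So the rough part of the force must be handled without any logarithmic loss. For this purpose we measure $y\in H$ on $\T_\Lam$ by
$$Q(y)=\sup\big\{\langle y,\vphi\rangle-\tau\|\na\vphi\|_2^2:\ \vphi\in\Lip_A\big\}.$$
Note that $Q(y+y')\le Q(y)+A\|y'\|_*$.

\begin{lemma}\label{split}
Every $y\in\Lip_3$ can be written as $y=y_1+y_2$, where $y_2\in H$ is tame and, with absolute constants,
$$\|\na y_i\|_\infty\lesssim L,\qquad L^{\kappa_0}\|y_1\|_*+\tau^{-1}\|y_2\|_{V'}^2\lesssim Q(y)+\Lam^{-6}.$$
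\end{lemma}

\begin{proof}
Sums over $r$ will run over the $O(L)$ dyadic values in $[\Lam^{-12},r_*)$. Let $Z_r=\Gamma_ry$, $\mu=\tau L^{\kappa_0}$ and $Z_r'=Z_r1_{\{|Z_r|\le\mu\}}$. Put $y_2=\sum_r\curl\tilde\Delta_rZ_r'$ and $y_1=y-y_2$. By \eqref{LP} and almost orthogonality, $\|\na y_2\|_\infty\lesssim L$ and
$$\|y_1\|_*\lesssim\sum_r\|Z_r-Z_r'\|_1+\Lam^{-20},\qquad\|y_2\|_{V'}^2\lesssim\sum_r\|Z_r'\|_2^2.$$
Now take $G_r=c\tau^{-1}Z_r\min(1,\mu/|Z_r|)$ and $\vphi=\sum_r\Gamma_rG_r$. If $c$ is small, then $\vphi\in\Lip_A$ and $\tau\|\na\vphi\|_2^2\le\frac12\sum_r\langle Z_r,G_r\rangle$. Since $\Gamma_r$ is symmetric,
$$Q(y)\ge\frac12\sum_r\langle Z_r,G_r\rangle=\frac c2\sum_r\Big(L^{\kappa_0}\|Z_r-Z_r'\|_1+\tau^{-1}\|Z_r'\|_2^2\Big).$$
This proves the lemma.
\end{proof}

\noindent{\bf Proof of (a).} Let $u$ be a Leray-Hopf solution satisfying \eqref{O}, and let $\varepsilon>0$. Choose a smooth $f^\flat$ with $\int_0^T\|f-f^\flat\|_{V'}^2dt\le\varepsilon$. Let $M\to\infty$ along a sequence realizing \eqref{O}. Put $\Lam=\lceil\sqrt{2M}\,\rceil$ and rescale by \eqref{scale}, without changing the notation. With $\delta(t)=d_{1/2}(u(t))^2$ and $F=f-f^\flat$ we then have, for large $M$,
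\begin{equation}\label{budget}
\int_0^{\Lam^2T}\big(A\tau^{-1}\delta+\|F\|_{V'}^2\big)dt\le2\varepsilon\Lam.
\end{equation}
For each $n\ge0$ with $(3n+1)\tau\le\Lam^2T$, pick $t_n\in[3n\tau,(3n+1)\tau]$ at which $\delta$ does not exceed its mean over that interval. Let $v_n$ solve
$$\cN(v_n)=f^\flat,\qquad v_n(t_n)=J\Pi u(t_n).$$
By Lemma \ref{local}, $v_n$ is tame and lies in $\Lip_2$ on $[t_n,t_n+L^{-6}]$. Put $e_n=u-v_n$. By \eqref{proj} and \eqref{moll},
\begin{equation}\label{start}
\|e_n(t_n)\|_*\le\delta(t_n)+\Lam^{-7}.
\end{equation}

\medskip\noindent{\bf Step 1.} Estimate of $Q(e_n)$ on $[t_n,t_{n+1}]$.\smallskip

We drop the index from $e_n$ and $v_n$. Given $t\in[t_n,t_{n+1}]$ and $\vphi_0\in\Lip_A$, solve backward in time
$$\p_s\vphi+\Delta\vphi+\PP(v\cdot\na\vphi+v_i\na\vphi_i)=0,\qquad\vphi(t)=J\vphi_0.$$
Here $v_i$ denotes a component of $v$. Since $\PP(v_i\na\vphi_i)=-\PP(\vphi_i\na v_i)$, energy estimates show that $\vphi$ is tame. Differentiating, we get
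$$(\p_s+\Delta)\p_j\vphi+\PP(v\cdot\na\p_j\vphi)=-\PP\big(\p_jv\cdot\na\vphi+\p_jv_i\na\vphi_i-\p_j\vphi_i\na v_i\big).$$
The $L^2$ estimate gives $\|\na\vphi\|_2\le2\|\na\vphi_0\|_2$ on $[t_n,t]$. Next write $\PP(v\cdot\na\p_j\vphi)=v\cdot\na\p_j\vphi+[\PP,v\cdot\na]\p_j\vphi$. The maximum principle and Lemma \ref{CZ} then give $\|\na\vphi\|_\infty\le2A$.

By the weak formulation,
$$\langle e,\vphi\rangle\Big|_{t_n}^t=\int_{t_n}^t\big(\langle e\otimes e,\na\vphi\rangle+\langle F,\vphi\rangle\big)ds.$$
We use the $L^\infty$ bound on $\na\vphi$ where $|e|^2>A$, and the $L^2$ bound for the remaining terms. Since $\|e\|_1\lesssim\Lam^4$, replacing $\vphi_0$ by $J\vphi_0$ costs at most $\Lam^{-6}$. As $t-t_n\le4\tau$, Young's inequality and \eqref{start} give
$$Q(e(t))\lesssim A\delta(t_n)+\Lam^{-6}+\int_{t_n}^t\Big(\|F\|_{V'}^2+\int\min(A|e|^2,|e|^4)\,dx\Big)ds.$$
At each time, $y=\Pi u-v$ lies in $\Lip_3$, and $Q(y)\le Q(e)+A\delta$ by \eqref{proj}. Split $y$ by Lemma \ref{split}, so that $e=(u-\Pi u)+y_1+y_2$. Then \eqref{proj} and \eqref{L4} give
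$$\int\min(A|e|^2,|e|^4)\,dx\lesssim A\delta+A\|y_1\|_2^2+\|y_2\|_4^4\lesssim L^2\big(Q(e)+A\delta+\Lam^{-6}\big).$$
By Gronwall's inequality, with an absolute constant,
\begin{equation}\label{Qe}
Q(e_n(t_{n+1}))\lesssim A\delta(t_n)+\Lam^{-6}+\int_{t_n}^{t_{n+1}}\big(L^2A\delta+\|F\|_{V'}^2\big)ds.
\end{equation}

\medskip\noindent{\bf Step 2.} Joining $v_{n-1}$ to $v_n$.\smallskip

The jump $y^n=v_n(t_n)-v_{n-1}(t_n)=e_{n-1}(t_n)-e_n(t_n)$ is tame and lies in $\Lip_3$. There are $\lap\Lam^2$ jumps. By \eqref{budget}, \eqref{start}, \eqref{Qe} and the choice of the $t_n$,
\begin{equation}\label{sumQ}
\sum_nQ(y^n)\le C\varepsilon\Lam
\end{equation}
for large $M$, with an absolute constant $C$.

Split $y^n=y_1+y_2$ by Lemma \ref{split}. Let $v'$ solve $\cN(v')=f^\flat$ with $v'(t_n)=v_{n-1}(t_n)+y_1$. It is tame and $\|\na v'\|_\infty\lesssim L$. On $[t_n,t_n+\tau]$ we join $v_{n-1}$ to $v'$ by Proposition \ref{join}.

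On $[t_n+\tau,t_n+2\tau]$ we use $v'+\beta z$. Here $z=v_n-v'$, and $\beta(t)$ is a smooth cutoff passing from $0$ to $1$ inside this interval, with $|\beta'|\le2/\tau$. Then
$$\cN(v'+\beta z)-f^\flat=\beta'z-\beta(1-\beta)B(z,z).$$
By \eqref{Vdual} and \eqref{L4}, we have $\|z\|_{V'}\le2\|y_2\|_{V'}+\Lam^{-10}$ and $\|B(z,z)\|_{V'}\lesssim L\|z\|_{V'}$. So the two transitions together contribute at most
$$C\big(L^{\kappa_0}\|y_1\|_*+\tau^{-1}\|y_2\|_{V'}^2\big)+\Lam^{-5}\lesssim Q(y^n)+\Lam^{-5}$$
to $\int\|\cN(\cdot)-f^\flat\|_{V'}^2dt$, again with absolute constants. After time $t_n+2\tau$ we follow $v_n$ until $t_{n+1}$.

Now undo the scaling. We obtain a smooth field $\tilde u$ on $[s_M,s_M+T]$, where $s_M=\Lam^{-2}t_0\to0$. By \eqref{sumQ},
$$\int_{s_M}^{s_M+T}\|\cN(\tilde u)-f^\flat\|_{V'}^2\,dt\le C\varepsilon.$$
Also $\|\tilde u(s_M)-u(s_M)\|_2\to0$, by \eqref{proj}, \eqref{moll} and the bound $A\delta(t_0)\le2\varepsilon\Lam$. The energy inequality and weak continuity give $u(s_M)\to u_0$ in $H$. Thus $\tilde u(s_M+\cdot)$ is a smooth solution whose data are within $C\sqrt\varepsilon$ of $(u_0,f)$ in $\cD$ for large $M$. This proves (a).

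\medskip\noindent{\bf Proof of (b).} We use the classical weak-strong stability estimate \cite{Se,Te}. If $U$ is a strong solution with data $d\in\cS$, and $v$ is any Leray-Hopf solution with data $d'\in\cD$, then
\begin{equation}\label{WS}
\sup_t\|v-U\|_2^2+\int_0^T\|\na(v-U)\|_2^2\,dt\le C_U\|d'-d\|_\cD^2.
\end{equation}
Fix $d\in\cS$ and $n\ge2$. By Lemma \ref{besov} there is $M\ge n$ with
$$M(\log M)^\kappa\int_0^Td_M(U)^2dt<\frac1n.$$
By \eqref{WS}, there is an open neighbourhood of $d$ on which every Leray-Hopf solution satisfies this same inequality and is within $1/n$ of $U$ in $\cL_T$. Let $O_n$ be the union of these neighbourhoods over all $d\in\cS$. Then $\overline\cS\setminus O_n$ is closed and nowhere dense in $\overline\cS$. We put $\cZ=\bigcup_n(\overline\cS\setminus O_n)$.

Let $d'\in\overline\cS\setminus\cZ$. For every $n$, all Leray-Hopf solutions with data near $d'$ are within $2/n$ of one another. This gives uniqueness and continuous dependence. The solution satisfies \eqref{O} by construction. It is a limit in $\cL_T$ of strong solutions with convergent data, so it satisfies the energy equality. \qed

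\subsection{The proof of Theorem \ref{thm2}}

Assume first that $f$ is smooth. The strong solution with data $(u_0,f)$ exists for a short time and is smooth for $t>0$. Restarting at a positive time, we may assume that $u_0$ is smooth. Rescale by \eqref{scale}. For large $\Lam$, the datum is tame and lies in $\Lip_1$, and \eqref{force} holds.

Let $t_0=0$, and let $v_0$ be the solution with datum $u_0$. Given $v_n$, let $t_{n+1}$ be the first time after $t_n$ at which $\|\na v_n\|_\infty=2$. If there is no such time before $\Lam^2T$, we stop. Otherwise let $v_{n+1}$ solve
$$\cN(v_{n+1})=f,\qquad v_{n+1}(t_{n+1})=J\Pi v_n(t_{n+1}).$$
On $[t_n,t_{n+1}]$, estimate \eqref{Hk} and interpolation give
$$\tfrac d{dt}\|\na^kv_n\|_2^2+\|\na^kv_n\|_2^2\le C_k\big(\|v_n\|_2^2+1\big).$$
So the $v_n$ are tame, uniformly in $n$. By Lemma \ref{local}, $t_{n+1}-t_n\ge L^{-6}$, and $v_n$ continues up to $t_{n+1}+\tau$ as a tame solution in $\Lip_3$.

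The energy equality holds between the times $t_n$. At these times we use \eqref{proj} and the fact that $J$ is a contraction in $L^2$. This gives
\begin{equation}\label{energy}
\sum_n\int_{t_n}^{t_{n+1}}\|\na v_n\|_2^2\,dt+2\sum_n\|(v_n-\Pi v_n)(t_{n+1})\|_*\le\|u_0\|_2^2+\int\|f\|_{V'}^2dt\lesssim\Lam.
\end{equation}

Next we count the jumps. Let $s\in[t_{n+1}-2\tau,t_{n+1}-\tau]$. Use \eqref{Hk} for $k=1,2,3$ with the weights $(t-s)^{k-1}$, and note that $\|f\|_{H^3}\lesssim\Lam^{-3/2}$. With Agmon's inequality we get
$$2=\|\na v_n(t_{n+1})\|_\infty\lesssim\|\na^2v_n(t_{n+1})\|_{H^1}\lesssim\tau^{-1}\big(\|\na v_n(s)\|_2+\Lam^{-1}\big).$$
Hence $\|\na v_n(s)\|_2\gtrsim\tau$, and each term of the first sum in \eqref{energy} is $\gtrsim\tau^3$. So there are $\lap\Lam$ jumps.

On each interval $[t_{n+1},t_{n+1}+\tau]$ we join $v_n$ to $v_{n+1}$ by Proposition \ref{join}. Then we undo the scaling. The result is a smooth solution on $[0,T]$ with datum $u_0$ and a smooth force $f_\Lam$. Let $I_\Lam$ be the set of times at which $f_\Lam\ne f$. By \eqref{energy}, \eqref{moll} and the count of the jumps,
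\begin{equation}\label{final}
\int_0^T\|f_\Lam-f\|_{V'}^2\,dt\lesssim L^{\kappa_0},\qquad|I_\Lam|\le\Lam^{-1/2}.
\end{equation}
By H\"older's inequality, $f_\Lam\to f$ in $L^q(0,T;V')$ for every $q<2$. Smooth forces are dense in that space, so the density statement follows.

For a general $f\in L^2(0,T;V')$, apply the construction to a smooth $f^\flat$ with $\int_0^T\|f-f^\flat\|_{V'}^2dt<\varepsilon/2$, and let $\tilde f$ be the resulting force. The times outside $I_\Lam$ contribute less than $\varepsilon/2$ to the integral in the theorem. On $I_\Lam$ we separate the cases $\|\tilde f-f\|_{V'}\le\Lam^{1/8}$ and $\|\tilde f-f\|_{V'}>\Lam^{1/8}$. By \eqref{final} they contribute $O(\Lam^{-1/4}+L^{\kappa_0-\kappa})$, which tends to zero. Uniqueness for the data $(u_0,\tilde f)$ follows from \eqref{WS}. \qed

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005), 108--152.

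\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, Ann. of Math. 196 (2022), 415--455.

\bibitem{Ba} T. Barker, Uniqueness results for weak Leray-Hopf solutions of the Navier-Stokes system with initial values in critical spaces, J. Math. Fluid Mech. 20 (2018), 133--160.

\bibitem{BDSV} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi and V. Vicol, Onsager's conjecture for admissible weak solutions, Comm. Pure Appl. Math. 72 (2019), 229--274.

\bibitem{Ch} J.-Y. Chemin, About weak-strong uniqueness for the 3D incompressible Navier-Stokes system, Comm. Pure Appl. Math. 64 (2011), 1587--1598.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, On the uniqueness of weak solutions for the 3D Navier-Stokes equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2165--2180.

\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, Nonlinearity 21 (2008), 1233--1252.

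\bibitem{CET} P. Constantin, W. E and E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi, Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

\bibitem{Fu} A. V. Fursikov, Control problems and theorems concerning the unique solvability of a mixed boundary value problem for the three-dimensional Navier-Stokes and Euler equations, Math. USSR-Sb. 43 (1982), 251--273.

\bibitem{GP} I. Gallagher and F. Planchon, On global infinite energy solutions to the Navier-Stokes equations in two dimensions, Arch. Ration. Mech. Anal. 161 (2002), 307--337.

\bibitem{Ge} P. Germain, Multipliers, paramultipliers, and weak-strong uniqueness for the Navier-Stokes equations, J. Differential Equations 226 (2006), 373--428.

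\bibitem{GHW} B. Gess, D. Heydecker and Z. Wu, Landau-Lifshitz-Navier-Stokes equations: large deviations and relationship to the energy equality, preprint, 2023.

\bibitem{Ho} E. Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen, Math. Nachr. 4 (1951), 213--231.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations, arXiv:2611.06117.

\bibitem{HWY} T. Y. Hou, Y. Wang and C. Yang, Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation, arXiv:2509.25116.

\bibitem{Is} P. Isett, A proof of Onsager's conjecture, Ann. of Math. 188 (2018), 871--963.

\bibitem{KT} H. Kozono and Y. Taniuchi, Bilinear estimates in BMO and the Navier-Stokes equations, Math. Z. 235 (2000), 173--194.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

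\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.

\bibitem{Ma} R. May, Extension d'une classe d'unicit\'e pour les \'equations de Navier-Stokes, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 705--718.

\bibitem{Mo} J.-J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, J. Differential Equations 26 (1977), 347--374.

\bibitem{Pr} G. Prodi, Un teorema di unicit\`a per le equazioni di Navier-Stokes, Ann. Mat. Pura Appl. 48 (1959), 173--182.

\bibitem{Se} J. Serrin, The initial value problem for the Navier-Stokes equations, in: Nonlinear Problems, Univ. of Wisconsin Press, 1963, 69--98.

\bibitem{SW} H. Sohr and W. von Wahl, Generic solvability of the equations of Navier-Stokes, Hiroshima Math. J. 17 (1987), 613--625.

\bibitem{Te} R. Temam, Navier-Stokes Equations and Nonlinear Functional Analysis, 2nd ed., SIAM, 1995.

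\end{thebibliography}

\end{document}
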